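\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\G}{\mathsf g}
\newcommand{\W}{\mathsf w}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
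\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the asymptotics of integrable characters of affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the asymptotic behavior conjectured by Kac and Wakimoto for the characters of all irreducible integrable modules over untwisted affine Lie superalgebras, at every positive level. No character formula for these modules is needed. The growth and the weight depend only on the level, so quantum dimensions exist and are positive. We compute both invariants in all cases. The growth is governed by the distance from a Weyl vector to a polytope cut out by the odd roots.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Kac and Peterson \cite{KP} showed that characters of integrable modules over affine Lie algebras are modular, and deduced their behavior as $q\to1$. For affine Lie superalgebras modularity fails already at level one, and a given level usually has infinitely many irreducible integrable modules \cite{KW2}. In this paper we determine the behavior as $q\to1$ of all of their characters.

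\subsection{Asymptotics of characters}
For a graded module $M=\bigoplus_{n\ge0}M_n$ with $M_0\neq0$, let $\chi_M(q):=\sum_{n\ge0}\dim(M_n)q^n$. Kac and Wakimoto \cite{KW1} conjectured that irreducible positive energy representations satisfy
\begin{equation}\label{KW}
\chi_M\left(e^{-2\pi t}\right)\sim A\,t^{\frac{\W}{2}}e^{\frac{\pi\G}{12t}}\qquad(t\to0^+).
\end{equation}
The numbers $A$, $\W$, and $\G$ are the \emph{asymptotic dimension}, the \emph{weight}, and the \emph{growth} of $M$. They proved \eqref{KW} for admissible modules over affine Lie algebras and in a case without isotropic roots, where the characters are quotients of theta functions. See \cite{AEM} for applications to $W$-algebras.

\subsection{Earlier work on superalgebras}
In the presence of isotropic roots, the known results mainly concern level one, where free field realizations are available. Kac and Wakimoto \cite{KW2} treated $\fsl(m|1)$ and $\osp(m|2n)$. Bringmann and Ono \cite{BO} sharpened the result for $\fsl(m|1)$, and Bringmann, Folsom, and Mahlburg \cite{BF,BFM} extended it to $\fsl(m|n)$ with $m\geq n$. The case $m=0$, which amounts to $\fsl_n$ at level $-1$, is due to Bringmann, Mahlburg, and Milas \cite{BMM}.

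At higher levels, character formulas are known for special families, such as maximally atypical modules \cite{GK} and modules for $\fsl(m|1)$ \cite{GS}. Their mock modular properties are studied in \cite{KW3}. We are not aware of an earlier proof of \eqref{KW} at general level, even for vacuum modules.

\subsection{Main results}
Let $\g$ be a basic classical simple Lie superalgebra with $\g_{\bar1}\ne0$, and write $\g_{\bar0}=\g^+\oplus\g^-$ as in Table \ref{tab}. Normalize the invariant form $(\cdot|\cdot)$ so that the long roots of $\g^+$ have squared length $2$. Fix a level $k\in\N$, and let $\kappa:=k(\cdot|\cdot)$. For $D(2,1;a)$, a level is a pair $(k_1,k_2)\in\N^2$, and $\kappa$ is an invariant form with these levels on the two factors of $\g^+$. In particular, $a$ is then rational.

By an \emph{integrable module} we mean an irreducible highest weight $\widehat\g$-module which is locally finite over $\g$ and integrable over $\widehat\g^+$ (see \cite{KW2,GK}). We denote by $V$ the irreducible vacuum module, that is, the simple affine vertex superalgebra.

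\begin{theorem}\label{main}
There exist $\G\in\R$ and $\W\in\Z$, depending only on $\g$ and the level, with the following property. Every integrable module $M$ has an asymptotic expansion
\begin{equation}\label{expansion}
\chi_M\left(e^{-2\pi t}\right)\sim t^{\frac{\W}{2}}e^{\frac{\pi\G}{12t}}\sum_{j=0}^\infty A_j(M)t^{\frac j2},\qquad A_0(M)>0,
\end{equation}
as $t\to0$ in any sector $|\arg t|\le\frac\pi2-\delta$ with $\delta>0$.
\end{theorem}

\begin{corollary}\label{cor}
For every integrable module $M$, the quantum dimension
\[
\operatorname{qdim}(M):=\lim_{q\to1^-}\frac{\chi_M(q)}{\chi_V(q)}
\]
exists and lies between $1/\dim M_0$ and $\dim M_0$. Moreover, as $n\to\infty$,
\[
\dim M_n\sim\frac{A_0(M)}{\sqrt2}\left(\frac{\G}{24}\right)^{\frac{\W+1}{4}}n^{-\frac{\W+3}{4}}e^{2\pi\sqrt{\frac{\G n}{6}}}.
\]
\end{corollary}

To describe $\G$ and $\W$, we let $(\cdot,\cdot)$ be $\kappa$ plus half the Killing form. Apart from $D(2,1;a)$, where it equals $\kappa$, this is $K(\cdot|\cdot)$ with $K:=k+h^\vee$. We use it to identify a Cartan subalgebra $\mathfrak h$ with its dual. Let $U\subset\mathfrak h$ be the set of elements on which all roots are rational, and put $U^\pm:=U\cap\g^\pm$. The form is positive definite on $U^+$ and negative definite on $U^-$.

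Let $\Delta^\pm$ be the set of roots of $\g^\pm$, and let $\Delta_1$ be the set of odd roots, counted with multiplicity. Let $\varrho\in E:=U^+_\R$ be the Weyl vector of $\g^+$, and define
\[
\Pi:=\left\{x\in E:|\beta(x)|\le\tfrac12\text{ for all }\beta\in\Delta_1\right\}.
\]
The level is \emph{high} if $\varrho$ lies in the interior of $\Pi$, and \emph{low} otherwise. We write $\vol(Q^\vee)$ for the covolume in $E$ of the coroot lattice $Q^\vee$ of $\g^+$.

\begin{theorem}\label{explicit}
At every level,
\begin{equation}\label{growth}
\G=\dim\g_{\bar0}+\tfrac12\dim\g_{\bar1}-12\left(|\varrho|^2-\operatorname{dist}(\varrho,\Pi)^2\right).
\end{equation}
At high levels, $\W=\dim\g^-$ and
\begin{equation}\label{A0}
A_0(V)=\frac{1}{\vol(Q^\vee)}\,\frac{\prod_{0<\alpha\in\Delta^+}2\sin(\pi\alpha(\varrho))}{\prod_{0<\beta\in\Delta_1}2\cos(\pi\beta(\varrho))}.
\end{equation}
The low levels, and the values of $\G$ and $\W$ at these levels, are given in Table \ref{tab}.
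\end{theorem}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c||c|c|c}
$\g$&$\g^+$&$\g^-$&$h^\vee$&low levels&$\G$&$\W$\\\hline
$\fsl(m|n)$, $m>n$&$\fsl_m$&$\mathfrak{gl}_n$&$m-n$&$k<n$&$k(m+2n-k)$&$k^2$\\
$\psl(n|n)$&$\fsl_n$&$\fsl_n$&$0$&$k<n$&$k(3n-k)-1$&$k^2-1$\\
$\osp(m|2n)$, $m\ge2n+2$&$\fso_m$&$\fsp_{2n}$&$m-2n-2$&$k\le2n$&$\frac k2(m+4n+1-k)$&$\frac{k(k-1)}2$\\
$\osp(m|2n)$, $m\le2n+1$&$\fsp_{2n}$&$\fso_m$&$n+1-\frac m2$&$2k+2\le m$&$k(2m+2n-2k-1)$&$k(2k+1)$\\
$G(3)$&$G_2$&$\fsl_2$&$2$&$k=1$&$\frac{11}2$&$0$\\
$F(4)$&$\fso_7$&$\fsl_2$&$3$&$k=1$&$6$&$0$\\
$D(2,1;a)$&$\fsl_2^{\oplus2}$&$\fsl_2$&$0$&$\min(k_1,k_2)=1$&$1+\frac{6k_1k_2}{k_1+k_2}$&$0$\\
&&&&$k_1=k_2=2$&$7$&$1$
\end{tabular}
\medskip
\caption{The superalgebras, with growth and weight at low levels.}\label{tab}
\end{table}

\begin{remarks}\ \\
(1) For $\fsl(m|n)$ and $k=1$ we obtain $\G=m+2n-1$ and $\W=1$, as in \cite{BF}.\\
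(2) The existence of \eqref{expansion} extends to admissible levels; see the remark in Subsection \ref{sec:exist}. We do not treat arbitrary highest weight modules or twisted affinizations.
\end{remarks}

In place of a character formula, we use the poles of the numerator of the character and the heat equation which it satisfies. Describing a meromorphic Jacobi form by explicit sums attached to its poles goes back to Zwegers \cite{Zw} and to Dabholkar, Murthy, and Zagier \cite{DMZ}. It was carried out for negative index in \cite{BRZ} and applied to quantum dimensions in \cite{BMM}. Here we do this in several variables. The main analytic difficulty is that the resulting asymptotic series might cancel to all orders. We use Watson's uniqueness theorem to show that such a cancellation is always exact.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects the facts that we require. In Section \ref{sec:mordell} we study integrals of Mordell type, and in Section \ref{sec:decomp} we decompose the numerators. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{explicit} in Section \ref{sec:explicit}.

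\section{Preliminaries}\label{sec:pre}

We write $e(w):=e^{2\pi iw}$, $q:=e(\tau)$, and $(a)_\infty:=\prod_{j\ge0}(1-aq^j)$. The letters $C$, $c$, and $\varepsilon$ denote positive constants in estimates, and may change from line to line.

\subsection{Appell sums}\label{sec:appell}
In this subsection $U=U^+\oplus U^-$ is any rational quadratic space, split orthogonally into a positive and a negative definite part. We write $z=z^++z^-$ for $z\in U_\C$, and all lattices have full rank. Let $\cH:=4\pi i\partial_\tau-\nabla^2$, where $\nabla^2$ is the Laplacian of the form. The operators
\[
(T_\lambda f)(z,\tau):=q^{\frac{(\lambda,\lambda)}2}e((\lambda,z))f(z+\lambda\tau,\tau),\qquad(S_bf)(z,\tau):=f(z+b,\tau)
\]
commute with $\cH$, and we have $T_\lambda T_\mu=T_{\lambda+\mu}$ and $S_bT_\lambda=e((\lambda,b))T_\lambda S_b$.

An \emph{Appell sum} is a series
\begin{equation}\label{appell}
\sum_{\lambda\in\mu+L}T_\lambda g,\qquad g(z):=\prod_{j=1}^s\frac{1}{1-\zeta_je((\beta_j,z))}.
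\end{equation}
Here $\mu\in U$, $L$ is a lattice in $U^+$, the $\zeta_j$ are roots of unity, and the $\beta_j\in U\setminus\{0\}$ satisfy $(\beta_i,\beta_j)=0$ for all $i,j$. Repetitions and $s=0$ are allowed. Up to normalization and repeated factors, these are the mock theta functions of \cite{KW3}. Since $\nabla^2g=0$, they are annihilated by $\cH$. Their span is stable under $T_a$ and $S_a$ for $a\in U^+$.

\subsection{Characters and denominators}
Let $d_i:=\dim\g_{\bar i}$ and $\Delta_0:=\Delta^+\cup\Delta^-$. Choose positive roots by a generic linear functional, let $\rho$ be the Weyl vector of $\g$, and set
\[
R(z):=\frac{\prod_{0<\alpha\in\Delta_0}2i\sin(\pi\alpha(z))}{\prod_{0<\beta\in\Delta_1}2\cos(\pi\beta(z))},\qquad
\widehat R(z,\tau):=R(z)(q)_\infty^{\dim\mathfrak h}\frac{\prod_{\alpha\in\Delta_0}(qe(\alpha(z)))_\infty}{\prod_{\beta\in\Delta_1}(-qe(\beta(z)))_\infty}.
\]
For $\tau=it$, the value at $z=0$ of $\widehat R/\prod_{0<\alpha\in\Delta_0}2i\sin(\pi\alpha(z))$ is
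\begin{equation}\label{D}
\mathcal D(t):=\frac{(q)_\infty^{d_0}}{2^{\frac{d_1}2}(-q)_\infty^{d_1}}=t^{-\frac{d_0}2}e^{-\frac{\pi}{12t}\left(d_0+\frac{d_1}2\right)+\frac{\pi t}{12}(d_0-d_1)}\left(1+O\left(e^{-\frac{\varepsilon}{|t|}}\right)\right).
\end{equation}
This follows from the inversion formula for Dedekind's eta function, and holds in the sectors of Theorem \ref{main}.

Let $L_0$ be the Sugawara operator and $\ch M:=\tr_M(e(z)q^{L_0})$. Since $M$ is a quotient of the module induced from $M_0$, this series converges absolutely if $|\Im\alpha(z)|<\Im\tau$ for all roots $\alpha$. The \emph{numerator} of $M$ is
\[
N_M:=q^{\frac{(\rho,\rho)}2}\widehat R\,\ch M.
\]
The character of $M$ is a formal linear combination of characters of Verma modules, and $L_0$ acts on a highest weight vector of weight $\mu$ by $\frac12(\mu+2\rho,\mu)$. Hence the formal expansion of $N_M$ contains only terms $e((\mu,z))q^{(\mu,\mu)/2}$. Each coefficient of its $q$-expansion is a trigonometric rational function, and so
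\begin{equation}\label{heat}
\cH N_M=0.
\end{equation}

We need two facts about the vacuum module. The first is the character formula of Gorelik and Kac \cite{GK}. In terms of the finite denominator $R$, it reads
\begin{equation}\label{GK}
\widehat R\,\ch V=\sum_{\gamma\in Q^\vee}T_\gamma R.
\end{equation}
We use it only for Theorem \ref{explicit}.

The second is that every integrable module is a module for the vertex superalgebra $V$, by Gorelik and Serganova \cite[Theorem 6.3.1]{GS}. Equivalently, the largest integrable quotient of the universal vacuum module is irreducible. For $\psl(n|n)$ and $D(2,1;a)$, where conventions vary, this can be seen directly. There is a Borel subalgebra with Weyl vector $0$, so a singular vector of degree $j>0$ and weight $\mu$ would satisfy $(\mu,\mu)=2j$. But $\mu$ is a sum of at most $j$ roots, and integrability gives $(\mu^+,\alpha)\le1$ for every root $\alpha$. Thus $(\mu,\mu)\le(\mu^+,\mu)\le j$, a contradiction.

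\subsection{The theorems of Watson and Ingham}
Consider functions $G$ that are holomorphic on a sector $|\arg s|\le\frac\pi3$, $0<|s|\le s_0$. We write $G\in\mathcal S$ if, for some $j\in\Z$ and some complex numbers $a_l$,
\[
\Big|s^jG(s)-\sum_{l<n}a_ls^l\Big|\le C^{n+1}\Gamma\left(1+\tfrac n2\right)|s|^n\qquad\text{for all }n\ge0.
\]
This space is stable under multiplication by functions meromorphic at $0$. If all $a_l$ vanish, then optimizing in $n$ gives $G(s)\ll e^{-c/|s|^2}$. As the sector has opening larger than $\frac\pi2$, this forces $G=0$ (Watson's theorem, see \cite{Ba}). Hence
\begin{equation}\label{watson}
0\ne G\in\mathcal S\quad\Longrightarrow\quad G(s)\sim As^{w}\ \text{ for some }A\ne0\text{ and }w\in\Z.
\end{equation}

We use Ingham's Tauberian theorem in the form of \cite[Theorem 1.1]{BJM}. Let $b_n\ge0$ be weakly increasing and $B(q)=\sum b_nq^n$. Suppose that $B(e^{-y})\sim\lambda y^\beta e^{\gamma/y}$ as $y\to0^+$, with $\gamma>0$, and that $B(e^{-y})\ll|y|^\beta e^{\gamma/|y|}$ as $y\to0$ in each sector $|\arg y|\le\frac\pi2-\delta$. Then
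\begin{equation}\label{ingham}
b_n\sim\frac{\lambda\gamma^{\frac\beta2+\frac14}}{2\sqrt\pi\,n^{\frac\beta2+\frac34}}e^{2\sqrt{\gamma n}}.
\end{equation}

\section{Asymptotics for integrals of Mordell type}\label{sec:mordell}

Let $E$ be a Euclidean space of dimension $r$. Denote by $\mathcal R(E)$ the set of functions
\[
\Phi(x)=\frac{F(x)}{\prod_j\left(1-\zeta_je^{-2\pi(b_j,x)}\right)},
\]
where $F$ is a linear combination of exponentials of linear forms, $b_j\in E\setminus\{0\}$, and $|\zeta_j|=1$. This set is stable under derivatives and under translations by $iE$. The vectors $\eta\in E$ for which the denominator vanishes somewhere on $E+i\eta$ form a locally finite union of hyperplanes. We call all other $\eta$ \emph{regular}. The proof below uses iterated contour shifts in the manner of \cite{HO}.

\begin{proposition}\label{mordell}
If $\Phi\in\mathcal R(E)$ and $\eta$ is regular, then there are finitely many $c_l\in\R$ and $G_l\in\mathcal S$ such that, for small $t>0$,
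\[
\int_{E+i\eta}e^{-\frac{\pi(x,x)}t}\Phi(x)\,dx=\sum_le^{\frac{c_l}t}G_l\left(\sqrt t\right).
\]
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The integral depends only on the chamber of regular vectors containing $\eta$.

Suppose that two chambers are separated by one hyperplane, given by $\eta_1=a$ in orthonormal coordinates $x=(x_1,x')$. We cross it at a generic point $(a,\eta')$. The two integrals differ by $\pm2\pi i$ times the integral over $x'\in\R^{r-1}+i\eta'$ of the residue at $x_1=ia$. This residue has the form
\[
e^{\frac{\pi a^2}t}e^{-\frac{\pi(x',x')}t}\sum_{j=0}^{J}t^{-j}\Phi_j(x'),\qquad\Phi_j\in\mathcal R\left(\R^{r-1}\right),
\]
so the induction hypothesis applies to the difference. We may therefore assume that $0$ lies in the closure of the chamber of $\eta$.

Write $\Phi(x)=H(x)/p(x)$ with $p(x):=\prod_{\zeta_j=1}(b_j,x)$. At a pole of $H$, some $(b_j,x)$ lies in a fixed closed discrete subset $Z$ of $i\R$ with $0\notin Z$. Let $s=\sqrt t\le1$. Moving the contour to $E+is\eta$ and substituting $x=s\xi$, we find that the integral equals
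\[
G(s):=s^{r-\deg p}\int_{E+i\eta}e^{-\pi(\xi,\xi)}\frac{H(s\xi)}{p(\xi)}\,d\xi.
\]
Note that $|p|$ is bounded below on this contour.

Now let $|\arg s|\le\frac\pi3$ and $|s|\le s_0$. Then $(b_j,s\xi)$ lies within $O(s_0)$ of the double sector $|\arg(\pm w)|\le\frac\pi3$, which has positive distance from $Z$. For small $s_0$, the function $H$ is thus holomorphic and $O(e^{C|x|})$ on a neighborhood of fixed width of all the points $s\xi$. Hence $G$ is holomorphic in the sector. By Cauchy's estimates, the remainder after $n$ terms of the Taylor expansion of $H(s\xi)$ in $s$ is at most $C^{n+1}|s|^n|\xi|^ne^{C|\xi|}$. Integrating against the Gaussian gives the bound $C^{n+1}\Gamma(1+\frac n2)|s|^n$, so $G\in\mathcal S$.
\end{proof}

\section{A decomposition for the numerator}\label{sec:decomp}

\subsection{Meromorphic solutions of the heat equation}
Let $U$ be as in Subsection \ref{sec:appell}, and let
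\[
\Omega_\varepsilon:=\left\{(z,\tau):|\Im z^-|<\varepsilon\Im\tau\right\}.
\]
A \emph{wall of direction} $\beta$ is a hyperplane $(\beta,z)=n\tau+\theta$ with $n,\theta\in\Q$. A meromorphic function with an integer period $D$ in $\tau$ is \emph{meromorphic at infinity} if it extends meromorphically, as a function of $(z,q^{1/D})$, to a neighborhood of $U_\C\times\{0\}$.

Let $\cB\subset U$ be a finite set of pairwise non-proportional nonzero isotropic vectors. We let $\cN(U,\cB)$ be the space of functions $N$, meromorphic on some $\Omega_\varepsilon$, which satisfy the following for some lattice $\Lambda\subset U$ and some $D\in\N$.
\begin{enumerate}
\item[(a)] We have $\cH N=0$.
\item[(b)] The function $N$ is invariant under $\tau\mapsto\tau+D$, under $S_b$ for $b\in\Lambda$, and under $T_a$ for $a\in\Lambda\cap U^+$.
\item[(c)] All poles of $N$ lie on walls with $\beta\in\cB$ and $n,\theta\in\frac1D\Z$.
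\item[(d)] For every $a\in U^+$, the function $T_aN$ is meromorphic at infinity.
\end{enumerate}
This space is stable under $T_a$ and $S_a$ for $a\in U^+$. It contains the Appell sums \emph{of type} $\cB$, by which we mean those whose $\beta_j$ are multiples of elements of $\cB$. To see (d) for \eqref{appell}, note that for bounded $z$ and small $q$, each factor of a denominator is either bounded away from zero or independent of $\lambda$ and $q$.

Fix $\beta\in\cB$. Let $U'$ be the orthogonal complement of $\beta^+$ and $\beta^-$, and set $\beta^*:=(\beta^+-\beta^-)/(2(\beta^+,\beta^+))$. We use the coordinates $z=w\beta^*+s\beta+z'$ with $z'\in U'_\C$. Then $w=(\beta,z)$ and
\[
\cH=\cH'-2\partial_w\partial_s,
\]
where $\cH'$ is the heat operator of $U'$. Each $\beta_1\in\cB\setminus\{\beta\}$ orthogonal to $\beta$ differs by a multiple of $\beta$ from a nonzero isotropic vector $\beta_1'\in U'$. Let $\cB'$ consist of one such $\beta_1'$ on each line that occurs.

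\begin{lemma}\label{residue}
Suppose that $N\in\cN(U,\cB)$ has a pole of order $m\ge1$ along $w=0$, and write $N=Yw^{-m}+Y_1w^{1-m}+\cdots$. Then $Y$ is independent of $s$, and $Y\in\cN(U',\cB')$.
\end{lemma}

\begin{proof}
The coefficients of $w^{-m-1}$ and $w^{-m}$ in $\cH N=0$ give
\begin{equation}\label{laurent}
\partial_sY=0,\qquad\cH'Y=2(1-m)\partial_sY_1.
\end{equation}
Thus $(1-m)Y_1$ is an affine function of $s$. It is periodic in $s$ by (b), so $\cH'Y=0$.

The operators $S_b$ and $T_a$ attached to vectors in $U'$ act only on $z'$, and a Laurent coefficient of a meromorphic function along $w=0$ is meromorphic. Hence $Y$ inherits (b) and (d). Finally, the poles of $Y$ lie on walls of directions other than $\beta$. Those whose direction is not orthogonal to $\beta$ can be avoided by a real shift of $s$, which does not change $Y$. This gives (c).
\end{proof}

\begin{proposition}\label{span}
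The space $\cN(U,\cB)$ is spanned by Appell sums of type $\cB$.
\end{proposition}

\begin{proof}
We use induction on $\dim U$ and then on $|\cB|$.

First suppose that $\cB=\emptyset$. Then $N$ is holomorphic, and by (a) and (b) it has a Fourier expansion
\[
N=\sum_\mu c(\mu)e((\mu,z))q^{\frac{(\mu,\mu)}2},
\]
where $\mu$ runs through a lattice and $c$ is periodic under $L:=\Lambda\cap U^+$. By (d), $(\mu,\mu)$ is bounded below on the support of $c$. Modulo $L$ we may take $\mu^+$ in a bounded set. Since $U^-$ is negative definite, $\mu^-$ is then bounded too. So the support consists of finitely many cosets of $L$, as required.

Now let $\beta\in\cB$. Choose $0\ne a\in\Lambda\cap D\Z\beta^+$ with $(a,a)\in\Z$. The commuting operators $T_a$ and $S_a$ generate a group $\Gamma$ which fixes $N$. It translates $w$ by $(\beta,a)(\Z+\Z\tau)$, so the polar walls of direction $\beta$ form finitely many $\Gamma$-orbits. We show how to lower the pole order on one orbit without affecting the other walls of direction $\beta$, while keeping $\Gamma$-invariance.

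We may assume that the orbit contains $w=0$. Indeed, this can be arranged by applying $S_cT_b$ with $b,c\in\frac1D\Z\beta^+/(\beta^+,\beta^+)$, and these operators commute with $\Gamma$. Let $m$ and $Y$ be as in Lemma \ref{residue}. By induction, $Y$ is a linear combination of Appell sums $\sum_{\lambda\in\mu+L'}T_\lambda g'$ on $U'$ of type $\cB'$.

In each $g'$, replace every multiple of a $\beta_1'\in\cB'$ by the same multiple of $\beta_1$, and call the result $g$. The new vectors are isotropic, mutually orthogonal, and orthogonal to $\beta$, and $g=g'$ on $w=0$. Choose $p\in\N$ such that $S_{pa}$ fixes all these $g$, and let $P:=p(\beta,a)$. Let $\Psi$ be the corresponding linear combination of the series
\[
\left(-\frac{2\pi i}{P}\right)^m\sum_{\lambda\in\mu+L'+\Z a}T_\lambda\left(\frac{g}{\left(1-e\left(\frac wP\right)\right)^m}\right),
\]
which are multiples of Appell sums of type $\cB$. Then $\Psi$ is fixed by $T_a$ and $S_{pa}$, so
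\[
\Psi^*:=\sum_{j=0}^{p-1}S_{ja}\Psi
\]
is $\Gamma$-invariant. Its polar walls of direction $\beta$ lie in the orbit of $w=0$. Only the terms with $j=0$ and $\lambda\in\mu+L'$ are singular along $w=0$ itself, and there $\Psi^*=Yw^{-m}+O(w^{1-m})$. Thus passing from $N$ to $N-\Psi^*$ has the desired effect.

After finitely many such steps no pole of direction $\beta$ is left. The remainder lies in $\cN(U,\cB\setminus\{\beta\})$, and the induction hypothesis finishes the proof.
\end{proof}

\subsection{Application to characters}
We return to the space $U\subset\mathfrak h$.

\begin{proposition}\label{numerator}
For an integrable module $M$, the numerator $N_M$ is a finite linear combination of Appell sums, provided that we allow $\mu^-\in U^-_\C$ in \eqref{appell} when $s=0$. Its poles lie on the walls $\beta(z)\in\frac12+\Z+\Z\tau$ with $\beta\in\Delta_1$.
\end{proposition}

\begin{proof}
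By complete reducibility over $\widehat\g^+$ \cite[Chapter 10]{Ka}, we have a finite sum
\begin{equation}\label{branch}
\ch M(z,\tau)=\sum_j\ch L_j(z^+,\tau)\,b_j(z^-,\tau),
\end{equation}
where the $L_j$ are irreducible integrable $\widehat\g^+$-modules. The series $b_j$ have nonnegative coefficients, and their $q$-exponents are bounded below. They converge on some $\Omega_\varepsilon$ because $\ch M(z^-,\tau)$ does.

By the Weyl--Kac formula, the product of $\ch L_j$ and the denominator of $\widehat\g^+$ is, up to a power of $q$, a combination of theta functions. Their index is $\kappa$ plus half the Killing form of $\g^+$. The odd factors of $\widehat R$ subtract half the trace form of $\g_{\bar1}$ from this index, which results in $(\cdot,\cdot)$. Therefore $N_M$ is meromorphic on $\Omega_\varepsilon$, has poles only on the stated walls, and is invariant under $T_a$ for $a$ in a lattice in $U^+$.

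There is no pole along a wall with $(\beta,\beta)\ne0$. Otherwise $\nabla^2$ would raise its order by two and $\partial_\tau$ by at most one, contradicting \eqref{heat}.

Let $\lambda$ be a weight of $M_0$. If $\lambda\in U$, then \eqref{branch} also gives (b) and (d), and we apply Proposition \ref{span}.

The case $\lambda\notin U$ occurs only if $\g_{\bar0}$ has a center and $\lambda$ is irrational on it. Then $(\lambda,\beta)\notin\Q$ for every $\beta\in\Delta_1$. For suitable $j\in\N$, the translation $S_{j\beta}$ multiplies $N_M$ by $e(j(\lambda,\beta))\ne1$. By the first equation in \eqref{laurent}, which uses only \eqref{heat}, it fixes the leading coefficient of any pole of direction $\beta$. So $N_M$ is holomorphic. The case $\cB=\emptyset$ of the previous proof now applies, with $\mu$ in a translate of a lattice by $\lambda$ and with $\Re(\mu,\mu)$ bounded below.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

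\subsection{Existence of the expansion}\label{sec:exist}
We first prove \eqref{expansion}, allowing $\G$ and $\W$ to depend on $M$. Let $\tau=it$ with $|t|\le1$ and $|\arg t|\le\frac\pi2-\delta$. Let $r:=\dim E$, let $p$ be the number of positive roots of $\g^+$, and let $\partial^\pm$ be the product of the derivatives in the directions of the positive roots of $\g^\pm$. For $u\in E_\C$, define
\[
f(u,t):=e^{-\pi t(u,u)}\left(\partial^-N_M\right)(itu,it).
\]
Near $z=0$, the function $N_M$ is divisible by $\prod_{0<\alpha\in\Delta_0}\alpha(z)$. Applying $\partial^+\partial^-$ to this product gives a nonzero constant. Hence there are constants $C_M\ne0$ and $h\in\C$ such that
\begin{equation}\label{X}
X(t):=\left(\partial^+f\right)(0,t)=C_Mt^pq^h\mathcal D(t)\chi_M(q).
\end{equation}

After splitting into cosets, we may assume that all Appell sums in Proposition \ref{numerator} have the same lattice $L$. Then $f$ is $L$-periodic in $u$. It is holomorphic where $|\Im\beta(u)|<\frac12\Re(\frac1t)$ for all $\beta\in\Delta_1$. Writing $L^*$ for the dual lattice, we obtain
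\begin{equation}\label{fourier}
X(t)=\sum_{\nu\in L^*}\varpi(\nu)J_\nu(t),\qquad J_\nu(t):=\frac1{\vol(L)}\int_{E/L}f(u,t)e((\nu,u))\,du,
\end{equation}
with a polynomial $\varpi$. Each $J_\nu$ is holomorphic for $\Re t>0$.

We move the contour to $u\in E+i\eta\Re(\frac1t)$, where $\eta\in E$ is small and generic. On this contour, $(\beta_j,itu+\lambda\tau)$ lies on the line of direction $it$ through the real point $-(\beta_j,\eta)$. So the denominators of the Appell sums are bounded away from zero, uniformly in $t$ and $\lambda$. The numerators contribute
\[
e^{-\pi t(u+\lambda^+,u+\lambda^+)-\pi t(\mu^-,\mu^-)}\ll e^{\frac C{|t|}-c|t||\Re u+\lambda^+|^2}.
\]
Therefore $f\ll e^{C/|t|}$ on the contour. We choose $\eta$ from a fixed finite set so that $(\nu,\eta)\ge c|\nu|$, and obtain
\begin{equation}\label{tail}
J_\nu(t)\ll e^{\frac{C-c|\nu|}{|t|}}.
\end{equation}

Next we compute $J_\nu$ for real $t$. For a given Appell sum, the span of the $\beta_j$ is totally isotropic and thus meets $U^-$ trivially. So there is an $a\in U^+$ with $(\beta_j,a)=(\beta_j,\mu^-)$ for all $j$. We unfold the sum over $\lambda$ and substitute $x=t(u+\lambda^++a)$. Then $(\beta_j,itu+\lambda\tau)=i(\beta_j^+,x)$, and
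\[
e^{-\pi t(u+\lambda^+,u+\lambda^+)}=e^{-\frac{\pi(x,x)}t+2\pi(a,x)-\pi t(a,a)}.
\]
It follows that $J_\nu(t)$ is a finite linear combination of terms
\begin{multline*}
t^{-r}e^{bt}\int_{E+i\eta}e^{-\frac{\pi(x,x)}t+\frac{2\pi i(\nu,x)}t}\Phi(x)\,dx\\
=t^{-r}e^{bt}e^{-\frac{\pi|\nu|^2}t}\int_{E+i(\eta-\nu)}e^{-\frac{\pi(x,x)}t}\Phi(x+i\nu)\,dx,
\end{multline*}
with $b\in\C$ and $\Phi\in\mathcal R(E)$. By Proposition \ref{mordell}, $J_\nu(t)$ is a finite sum $\sum_le^{c_l/t}G_l(\sqrt t)$ with $c_l\in\R$ and $G_l\in\mathcal S$. By analytic continuation this holds for all small $t$ in our sector.

For real $t$ we have $\chi_M\ge1$, so \eqref{D} and \eqref{X} give $|X(t)|\gg e^{-C_0/t}$ for some $C_0>0$. By \eqref{tail}, we can truncate \eqref{fourier} to obtain
\[
X(t)=\sum_{l=1}^{l_0}e^{\frac{c_l}t}G_l\left(\sqrt t\right)+O\left(e^{-\frac{C_0+1}{|t|}}\right).
\]
We combine equal exponents and discard those $G_l$ which vanish identically, so that $c_1>c_2>\cdots$. The lower bound shows that the sum is not empty and that $c_1\ge-C_0$. Thus
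\[
X(t)=e^{\frac{c_1}t}\left(G_1\left(\sqrt t\right)+O\left(e^{-\frac\varepsilon{|t|}}\right)\right).
\]
By \eqref{watson}, the asymptotic series of $G_1$ is nonzero. Now \eqref{D} and \eqref{X} give \eqref{expansion}. The leading coefficient is positive because $\chi_M$ is positive for real $t$.

\begin{remark}
Integrability entered only through \eqref{branch}, where the numerators of the $L_j$ are combinations of theta functions. By \cite{KW1}, this is also true for admissible $L_j$. So let $k$ be rational with $k+h^\vee>0$ (for $D(2,1;a)$, let $k_1,k_2$ be positive and rational). Then an expansion \eqref{expansion} exists for every irreducible highest weight module with finite-dimensional $M_0$ whose restriction to $\widehat\g^+$ is a direct sum of admissible modules.
\end{remark}

\subsection{Independence of the module}
The following inequalities show that $M$ and $V$ have the same growth and weight, and so complete the proof of Theorem \ref{main}.

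\begin{proposition}\label{compare}
Let $M$ be an integrable module and $d:=\dim M_0$. For $0<q<1$ we have
\[
d^{-1}\chi_V(q)\le\chi_M(q)\le d\,\chi_V(q).
\]
\end{proposition}

\begin{proof}
Recall that $M$ is a $V$-module, and let $M'$ and $V'$ be the contragredient modules. Applying skew-symmetry and then the adjoint operation to the action of $V$ on $M$ gives intertwining operators of types $\binom{M}{M\ V}$ and $\binom{V'}{M\ M'}$; see \cite[Sections 5.4 and 5.5]{FHL}, with the usual signs in the super case. We restrict the first argument to $M_0$ and set the formal variable equal to $1$. For $(A,B)=(V,M)$ and for $(A,B)=(M',V')$, this yields a map
\[
\phi:M_0\otimes A\longrightarrow\prod_{n\ge0}B_n.
\]
Let $\mathfrak n:=\g\otimes x^{-1}\C[x^{-1}]$ act on $M_0$ by evaluation at $x=1$. By the commutator formula, $\phi$ is a homomorphism of $\mathfrak n$-modules. Its component $M_0\otimes A_0\to B_0$ is onto. Indeed, it is the identity in the first case, and a nonzero multiple of the duality pairing in the second.

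Let $y\in M_0\otimes A_0$, and let $v\in U(\mathfrak n)$ have degree $j\le n$. Then $vy\in M_0\otimes A_{\le n}$. The vector $\phi(vy)=v\phi(y)$ has no components of degree less than $j$, and its component in $B_j$ is $v\phi(y)_0$. Since $B$ is irreducible, such vectors span $B_j$. By descending induction on $j$, the induced map $M_0\otimes A_{\le n}\to B_{\le n}$ is onto. Thus $\dim B_{\le n}\le d\dim A_{\le n}$. We multiply by $(1-q)q^n$ and sum over $n$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
The quantum dimension equals $A_0(M)/A_0(V)$, and Proposition \ref{compare} gives the bounds. Next choose $h\in\mathfrak h$ with $\kappa(h,h)\ne0$. Then $M$ is a direct sum of Fock modules for the Heisenberg algebra generated by $h$. Hence $\dim M_n$ is weakly increasing and $\G\ge1$. By Theorem \ref{main}, we may apply \eqref{ingham} with $\lambda=A_0(M)(2\pi)^{-\W/2}$, $\beta=\frac\W2$, and $\gamma=\frac{\pi^2\G}6$. \qed

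\section{Proof of Theorem \ref{explicit}}\label{sec:explicit}

By Theorem \ref{main}, it suffices to consider $V$ and real $t$. Let $x^*$ be the point of $\Pi$ closest to $\varrho$, and set
\[
\mathcal E:=|\varrho|^2-|\varrho-x^*|^2=2(\varrho,x^*)-|x^*|^2.
\]
We determine $x^*$ in Subsections \ref{sec:high}--\ref{sec:exc}. In every case it is dominant and has a nonzero component in each simple factor of $\g^+$.

\subsection{Reduction to a single integral}
Define
\[
\Phi(x):=\frac{\prod_{0<\alpha\in\Delta^+}2\sinh(\pi\alpha(x))}{\prod_{0<\beta\in\Delta_1}2\cosh(\pi\beta(x))},\qquad
I_\nu(t):=\int_Ee^{-\frac{\pi(x,x)}t+\frac{2\pi i(\nu,x)}t}\Phi(x)\,dx.
\]
We divide \eqref{GK} by $\prod_{0<\alpha\in\Delta^-}2i\sin(\pi\alpha(z))$ and set $z=-itu$ with $u\in E$. By Poisson summation, the right-hand side becomes
\[
e^{\pi t|u|^2}\sum_{\gamma\in Q^\vee}e^{-\pi t|u+\gamma|^2}\Phi(t(u+\gamma))=\frac{e^{\pi t|u|^2}}{t^r\vol(Q^\vee)}\sum_\nu I_\nu(t)e(-(\nu,u)),
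\]
where $\nu$ runs through the weight lattice of $\g^+$. The integral $I_\nu$ is alternating in $\nu$ under the Weyl group. We divide by $\prod_{0<\alpha\in\Delta^+}2\sinh(\pi t\alpha(u))$ and let $u\to0$. The Weyl character formula gives
\begin{equation}\label{exact}
\mathcal D(t)\chi_V(q)=\frac{(-i)^p}{t^{r+p}\vol(Q^\vee)}\sum_{\lambda\text{ dominant}}\dim(\lambda)\,I_{\varrho+\lambda}(t),
\end{equation}
where $\dim(\lambda)$ is the dimension of the simple $\g^+$-module of highest weight $\lambda$.

The function $\Phi$ has no poles whose imaginary part lies in the interior of $\Pi$. For fixed $0<\theta<1$, shifting the contour to $E+i\theta x^*$ therefore gives
\[
I_\nu(t)\ll e^{-\frac\pi t\left(2\theta(\nu,x^*)-\theta^2|x^*|^2\right)}.
\]
For dominant $\lambda$ we have $(\lambda,x^*)\ge c|\lambda|$. Taking $\theta$ close to $1$, we see that the terms with $\lambda\ne0$ in the sum in \eqref{exact} total $O(e^{-(\pi\mathcal E+\varepsilon)/t})$.

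\subsection{The main term}
Write $\Phi(ix^*+x)=H(x)\Phi_0(x)$, where
\[
\Phi_0(x):=\prod_{\substack{0<\alpha\in\Delta^+\\\alpha(x^*)\in\Z}}\alpha(x)\prod_{\substack{\beta\in\Delta_1\\\beta(x^*)=\frac12}}\frac1{\beta(x)}.
\]
Then $H$ is holomorphic and of at most exponential growth in a tube around $E$, and $H(0)\ne0$. For small $\varepsilon>0$,
\begin{equation}\label{shifted}
I_\varrho(t)=e^{-\frac{\pi\mathcal E}t}\int_{E-i\varepsilon x^*}e^{-\frac{\pi(x,x)}t+\frac{2\pi i(\varrho-x^*,x)}t}H(x)\Phi_0(x)\,dx.
\end{equation}

In each case we exhibit linear forms $b_1,\dots,b_\ell$ on $E$ with $b_a(x^*)=\frac12$, a point $\xi^*\in\R_{\ge0}^\ell$, and a homogeneous polynomial $P$, such that the following conditions hold.
\begin{enumerate}
\item[(i)] We have $\varrho-x^*=\sum_a\xi_a^*b_a$, and on the contour in \eqref{shifted},
\[
\Phi_0(x)=\int_{\R_{\ge0}^\ell}P(\xi)\,e\Big(-\sum_a\xi_ab_a(x)\Big)d\xi.
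\]
\item[(ii)] The map $\zeta\mapsto\sum_a\zeta_ab_a$ has no zero other than $0$ on the cone
\[
\mathcal C:=\left\{\zeta\in\R^\ell:\zeta_a\ge0\text{ whenever }\xi_a^*=0\right\}.
\]
\item[(iii)] The lowest nonzero homogeneous part $P_0(\zeta)$ of $P(\xi^*+\zeta)$ is a constant multiple of a polynomial that is nonnegative on $\mathcal C$.
\end{enumerate}
The polynomial $P$ always comes from the formula
\begin{equation}\label{gamma}
\frac1{b^j}=\frac{(2\pi i)^j}{(j-1)!}\int_0^\infty\xi^{j-1}e(-\xi b)\,d\xi\qquad(\Im b<0,\ j\in\N).
\end{equation}

Let $\omega:=\deg P_0$. We insert (i) into \eqref{shifted}, interchange the integrals, and move the $x$-contour back to $E$. Substituting $\xi=\frac{\xi^*}t+\frac\zeta{\sqrt t}$ then gives
\[
I_\varrho(t)=e^{-\frac{\pi\mathcal E}t}t^{\frac{r-\ell}2-\deg P}\int_{\xi^*+\sqrt t\zeta\in\R_{\ge0}^\ell}P\left(\xi^*+\sqrt t\zeta\right)h_t\Big(\sum_a\zeta_ab_a\Big)d\zeta,
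\]
where $h_t$ is the Fourier transform of $e^{-\pi|x|^2}H(\sqrt tx)$. As $t\to0^+$, the functions $h_t$ converge in the Schwartz space to $H(0)e^{-\pi|\cdot|^2}$, and the domain of integration increases to $\mathcal C$. By (ii), dominated convergence applies, and
\begin{equation}\label{leading}
I_\varrho(t)\sim e^{-\frac{\pi\mathcal E}t}t^{\frac{r-\ell+\omega}2-\deg P}H(0)\int_{\mathcal C}P_0(\zeta)e^{-\pi\left|\sum_a\zeta_ab_a\right|^2}d\zeta.
\end{equation}
The last integral is nonzero by (iii). Since $d_0=\dim\g^-+r+2p$, combining \eqref{D}, \eqref{exact}, and \eqref{leading} yields \eqref{growth} and
\begin{equation}\label{weight}
\W=\dim\g^--\ell-2\deg P+\omega.
\end{equation}
It remains to verify (i)--(iii) and to evaluate these formulas.

\subsection{High levels}\label{sec:high}
Here $x^*=\varrho$. Every root of $\g^+$ is a sum of two odd roots, so $0<\alpha(\varrho)<1$ for $0<\alpha\in\Delta^+$. Hence $\Phi_0=1$, and we take $\ell=0$ and $P=1$. This gives $\W=\dim\g^-$. Since $H(0)=\Phi(i\varrho)$, we also obtain \eqref{A0}.

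\subsection{Low levels for the classical series}
In standard coordinates, $\Pi$ is the intersection of $E$ with the cube $|x_a|\le\frac12$. We obtain $x^*$ by replacing each coordinate of $\varrho$ by the closest point of $[-\frac12,\frac12]$. Let $I$ be the set of indices with $|x_a^*|=\frac12$, and let $\ell:=|I|$. The level is low exactly if $\ell>0$. Below, products run over $I$, and $\doteq$ denotes equality up to a nonzero constant. In each case $\Phi_0$ is a Vandermonde determinant in negative powers of the $x_a$, and we apply \eqref{gamma} to its entries.

\smallskip
\noindent\emph{The cases $\fsl(m|n)$ and $\psl(n|n)$.}
In the second case we put $m=n$. We have $E=\{x\in\R^m:\sum x_a=0\}$, $|x|^2=K\sum x_a^2$, and $\varrho_a=\frac1K(\frac{m+1}2-a)$. By symmetry, the point $x^*$ described above does lie in $E$.

Let $d:=m-K=n-k$. The level is low if and only if $d\ge1$. Then $\ell=d$ for even $d$, and $\ell=d+1$ for odd $d$. Let $\sigma_a$ be the sign of $x_a^*$, and take $b_a=\sigma_ax_a$ and $\xi_a^*=K(|\varrho_a|-\frac12)$. We find
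\[
\Phi_0\doteq\prod_ax_a^{-n}\prod_{a<b}(x_a-x_b),\qquad P\doteq\prod_a\xi_a^{n-\ell}\prod_{a<b}(\sigma_a\xi_a-\sigma_b\xi_b).
\]
For even $d$, the $\sigma_a\xi_a^*$ are distinct and nonzero, so $\omega=0$. For odd $d$, exactly two of them vanish, with indices $a_\pm$ of signs $\pm1$. Then
\[
P_0\doteq(\zeta_{a_+}\zeta_{a_-})^{k-1}(\zeta_{a_+}+\zeta_{a_-}),\qquad\omega=2k-1.
\]
This proves (iii).

The $b_a$ are linearly independent unless $\ell=m$, which happens only for $K=1$ and $m$ even. In that case $d$ is odd, and all relations are multiples of $(\sigma_a)$. No nonzero multiple of this vector lies in $\mathcal C$, so (ii) holds.

For $\fsl(m|n)$, formula \eqref{weight} gives $\W=(n-\ell)^2+\omega=k^2$. Moreover
\[
12\mathcal E=\frac{m(m^2-1)-d(d^2-1)}{K}=m^2+md+d^2-1,
\]
so $\G=k(m+2n-k)$. For $\psl(n|n)$, both values are smaller by one.

\smallskip
\noindent\emph{The case $\osp(m|2n)$ with $m\ge2n+2$.}
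We have $|x|^2=K\sum x_a^2$ and $\varrho_a=\frac1K(\frac m2-a)$. Let $d:=m-K=2n+2-k$. The level is low if and only if $d\ge2$, and then $\ell=\lfloor\frac d2\rfloor\le n$. We take $b_a=x_a$, which are independent, and $\xi_a^*=\frac d2-a$. Then
\[
\Phi_0\doteq\prod_ax_a^{-2n}\prod_{a<b}\left(x_a^2-x_b^2\right),\qquad P\doteq\prod_a\xi_a^{2(n-\ell)+1}\prod_{a<b}\left(\xi_a^2-\xi_b^2\right).
\]
Thus $P_0\doteq\zeta_\ell^\omega$, where $\omega=0$ for odd $k$ and $\omega=2(n-\ell)+1$ for even $k$. In both cases \eqref{weight} gives
\[
\W=(n-\ell)(2(n-\ell)+1)+\omega=\tfrac12k(k-1).
\]
The value of $\G$ follows from $24K\mathcal E=m(m-1)(m-2)-d(d-1)(d-2)$.

\smallskip
\noindent\emph{The case $\osp(m|2n)$ with $m\le2n+1$.}
We have $|x|^2=2K\sum x_a^2$ and $\varrho_a=\frac{n+1-a}{2K}$. The level is low if and only if $m\ge2k+2$, and then $\ell=\lfloor\frac m2\rfloor-k$. We take $b_a=x_a$ and $\xi_a^*=\frac m2-k-a$. Then
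\[
\Phi_0\doteq\prod_ax_a^{1-m}\prod_{a<b}\left(x_a^2-x_b^2\right),\qquad P\doteq\prod_a\xi_a^{m-2\ell}\prod_{a<b}\left(\xi_a^2-\xi_b^2\right).
\]
Thus $P_0\doteq\zeta_\ell^\omega$, where $\omega=0$ for odd $m$ and $\omega=2k$ for even $m$. Hence
\[
\W=\binom{m-2\ell}2+\omega=k(2k+1).
\]
With $d:=n-K$, the value of $\G$ follows from $12K\mathcal E=n(n+1)(2n+1)-d(d+1)(2d+1)$.

\subsection{Low levels for the exceptional superalgebras}\label{sec:exc}
The nonzero restrictions of the odd roots to $E$ have multiplicity two. They are the short roots of $G_2$, the spin weights of $\fso_7$, or the forms $\pm x_1\pm x_2$, where the roots of $\fsl_2^{\oplus2}$ are $\pm2x_1$ and $\pm2x_2$. Let $b$ be the highest of them. Then $b(\varrho)$ equals
\[
\frac5{3K},\qquad\frac9{4K},\qquad\frac1{2k_1}+\frac1{2k_2}
\]
for $G(3)$, $F(4)$, and $D(2,1;a)$, respectively. The level is low if and only if $b(\varrho)\ge\frac12$, which gives the list in Table \ref{tab}. At these levels, the projection $\varrho-\xi^*b$ of $\varrho$ to the hyperplane $b=\frac12$ lies in $\Pi$ and hence equals $x^*$. Explicitly, we have the following.
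\begin{itemize}
\item For $G(3)$, the positive short roots take the values $\frac1{12},\frac5{12},\frac12$ at $x^*$, and $12\mathcal E=\frac{37}2$.
\item For $F(4)$, we have $x^*=(\frac7{12},\frac13,\frac1{12})$ and $12\mathcal E=26$.
\item For $D(2,1;a)$, we have $x^*=\frac{(k_2,k_1)}{2(k_1+k_2)}$ and $12\mathcal E=12-\frac{6k_1k_2}{k_1+k_2}$.
\end{itemize}
In each case no root of $\g^+$ is integral at $x^*$, and $b$ is the only restricted odd root with value $\frac12$. Thus $\Phi_0=b^{-2}$, $\ell=1$, and $P\doteq\xi$, so (i)--(iii) hold. Formula \eqref{weight} gives $\W=\omega$. This is $0$ unless $\xi^*=0$, which happens only for $k_1=k_2=2$, and then $\omega=1$. The values of $\G$ follow from \eqref{growth}, and the proof is complete. \qed

\end{document}
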